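\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of scattering for NLS with a delta potential]
{A short proof of scattering for NLS\\ with a delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Banica and Visciglia on $H^1$ scattering for the defocusing mass-supercritical NLS on the line with a repulsive delta potential. Concentration-compactness is replaced by one virial computation, whose multiplier is the mass contained in $[-x,x]$.
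\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the long time behavior of the solutions to
\begin{equation}\label{NLS}
\left\{\begin{array}{l}
i\partial_t u-H_qu-u|u|^\alpha=0,\qquad (t,x)\in\R\times\R,\quad \alpha>4,\\
u(0)=\varphi\in H^1(\R).
\end{array}\right.
\end{equation}
Here $q>0$, and $H_q=-\frac12\partial_x^2+q\delta$ acts as $-\frac12\partial_x^2$ away from the origin, with domain
$$\mathcal D(H_q)=\{f\in H^1(\R)\cap H^2(\R\setminus\{0\}):\ f'(0^+)-f'(0^-)=2qf(0)\}.$$
This operator is self-adjoint and nonnegative, its form domain is $H^1(\R)$ (see \cite{AGHH}), and
\begin{equation}\label{form}
(H_qf,g)_{L^2}=\frac12\int f'\bar g'\,dx+qf(0)\bar g(0),\qquad f\in\mathcal D(H_q),\ g\in H^1(\R).
\end{equation}
In particular $\|(1+H_q)^{1/2}f\|_{L^2}$ is equivalent to $\|f\|_{H^1}$, so the group $e^{-itH_q}$ is uniformly bounded on $H^1(\R)$.

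The Cauchy theory is standard (see Fukuizumi-Ohta-Ozawa \cite{FOO} and Adami-Noja \cite{AN}). There is a unique $u\in\mathcal C(\R;H^1(\R))$ with $u(0)=\varphi$ and
\begin{equation}\label{duhamel}
u(t)=e^{-i(t-t_0)H_q}u(t_0)-i\int_{t_0}^te^{-i(t-s)H_q}\big(u|u|^\alpha\big)(s)\,ds,\qquad t,t_0\in\R,
\end{equation}
and the quantities
$$\mu=\|u(t)\|_{L^2},\qquad
E=\frac14\|\partial_xu(t)\|_{L^2}^2+\frac q2|u(t,0)|^2+\frac1{\alpha+2}\|u(t)\|_{L^{\alpha+2}}^{\alpha+2}$$
do not depend on $t$. Hence $\|\partial_xu(t)\|_{L^2}\le2\sqrt E$ at all times.

For $q=0$, scattering in $H^1$ is due to Nakanishi \cite{Na}. Shorter proofs, based on one-dimensional versions of the interaction Morawetz inequality of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}, were found by Colliander-Holmer-Visan-Zhang \cite{CHVZ}, Colliander-Grillakis-Tzirakis \cite{CGT} and Planchon-Vega \cite{PV1}. The case $q>0$ was settled by Banica-Visciglia \cite{BV} with the method of Kenig-Merle \cite{KM}. Their proof uses a profile decomposition adapted to $H_q$, nonlinear profiles built from the scattering theory for $q=0$, a stability result, a minimal non-scattering solution and a rigidity argument. The later works of Lafontaine \cite{La} on regular repulsive potentials, of Ikeda-Inui \cite{II} on the focusing equation and of Hamano-Ikeda-Inui-Shimizu \cite{HIIS} on star graphs follow the same scheme, and we know of no proof for $q>0$ that avoids it.

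Our purpose is to prove the theorem of \cite{BV} without any of these tools.

\begin{thm}\label{main}
Assume $q>0$ and $\alpha>4$. For every $\varphi\in H^1(\R)$, the global solution $u\in\mathcal C(\R;H^1(\R))$ to \eqref{NLS} scatters: there are $\varphi_\pm\in H^1(\R)$ with
$$\lim_{t\to\pm\infty}\|u(t)-e^{-itH_q}\varphi_\pm\|_{H^1(\R)}=0.$$
\end{thm}

The proof rests on the a priori estimate
$$\int_\R\|u(t)\|_{L^\infty}^6\,dt\le36\,\mu^5\sqrt E,$$
which we obtain by integrating by parts. For $\alpha\ge6$ it implies the theorem at once, without any dispersive estimate. For $4<\alpha<6$ we also need the $L^4_tL^\infty_x$ Strichartz estimate for the free group.

Let us explain the choice of multiplier. The usual interaction weight $|x-y|$ leads to the multiplier $\int\operatorname{sgn}(x-y)|u(t,y)|^2dy$. It does not vanish at $x=0$, and the delta potential then produces a term without a sign, involving the traces $\partial_xu(t,0^\pm)$. We use instead
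\begin{equation}\label{mult}
m(t,x)=\int_{-x}^x|u(t,y)|^2dy=\frac12\int\big(\operatorname{sgn}(x-y)+\operatorname{sgn}(x+y)\big)|u(t,y)|^2dy,
\end{equation}
which vanishes at the origin at all times.

This multiplier corresponds to the weight $|x-y|+|x+y|$. The idea of adding the reflected weight is due to Planchon-Vega \cite{PV2}, who introduced it for NLS outside a star-shaped obstacle in the plane, and theirs is the closest earlier argument. In that setting the boundary terms cancel only partially, and the rest is controlled by a separate local smoothing estimate in dimension four. Our observation is that for a point interaction the bad term disappears completely, and all that remains of the potential is $2q|u(t,0)|^4\ge0$. The computation is otherwise the one-dimensional bilinear virial computation of \cite{PV1,CGT}. It can also be read as the virial identity of \cite[Lemma 4.1]{BV} with a weight that depends on the solution. The passage from a space-time bound to scattering is classical, and we follow the pattern of \cite{PV2}.

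\begin{notation}
We write $L^p=L^p(\R)$, $H^1=H^1(\R)$ and $L^pL^r=L^p(\R;L^r(\R))$. A prime denotes $\partial_x$, and integrals without limits are taken over $\R$. For $v\in\mathcal D(H_q)$, the function $v''$ is the second derivative on $\R\setminus\{0\}$.
\end{notation}

\section{Morawetz estimate}

In this section we establish the following bound.

\begin{prop}\label{morawetz}
The solution $u$ to \eqref{NLS} satisfies
\begin{equation}\label{L6}
\int\|u(t)\|_{L^\infty}^6\,dt\le36\,\mu^5\sqrt E.
\end{equation}
\end{prop}

We first treat regular solutions of the linear equation with a source term, and then apply the result to a regularization of $u$.

\subsection{The case of a general source term}

To $v\in H^1$ we attach the functions
$$\rho=|v|^2,\qquad j=\Im(\bar vv'),\qquad m(x)=\int_{-x}^x\rho(y)\,dy,\qquad n(x)=m'(x)=\rho(x)+\rho(-x).$$
Thus $m$ is odd with $|m|\le\|v\|_{L^2}^2$, and $n\in H^1$ is even and nonnegative. For $F\in L^2$ we set
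\begin{align*}
M(v)&=\int mj\,dx,\\
R(v,F)&=2\int j(x)\int_{-x}^x\Im(\bar vF)\,dy\,dx+\Re\int\bar F\,(2mv'+nv)\,dx.
\end{align*}
The Cauchy-Schwarz inequality and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{bounds}
|M(v)|\le\|v\|_{L^2}^3\|v'\|_{L^2},\qquad|R(v,F)|\le C\|v\|_{H^1}^3\|F\|_{L^2}.
\end{equation}
The same inequalities show that these multilinear expressions are continuous on $H^1$ and $H^1\times L^2$ respectively.

\begin{lem}\label{virial}
Let $v\in\mathcal C^1(\R;H^1)$ and $F\in\mathcal C(\R;L^2)$ be such that $v(t)\in\mathcal D(H_q)$ for all $t$ and $i\partial_tv=H_qv+F$. Then
$$\frac d{dt}M(v)\ge\frac14\int_0^\infty|n'|^2dx+R(v,F).$$
\end{lem}

\begin{proof}
Since $m\in\mathcal C^1(\R;L^\infty)$ and $j\in\mathcal C^1(\R;L^1)$, we have
$$\frac d{dt}M(v)=\int j\,\partial_tm\,dx+\int m\,\partial_tj\,dx.$$

\noindent{\em First step: the term with $\partial_tm$.}
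Away from the origin, $\partial_t\rho=-j'+2\Im(\bar vF)$. The jump of $j$ at the origin is $\Im(2q|v(0)|^2)=0$, so
$$\partial_tm(x)=-\big(j(x)-j(-x)\big)+2\int_{-x}^x\Im(\bar vF)\,dy.$$
Therefore
\begin{equation}\label{first}
\int j\,\partial_tm\,dx=-\int_0^\infty\big(j(x)-j(-x)\big)^2dx+2\int j(x)\int_{-x}^x\Im(\bar vF)\,dy\,dx.
\end{equation}

\noindent{\em Second step: the term with $\partial_tj$.}
Put $w=2mv'+nv$. One integration by parts and the equation give
\begin{equation}\label{second}
\int m\,\partial_tj\,dx=\Im\int m\,(v'\partial_t\bar v+\bar v\,\partial_tv')\,dx
=\Im\int w\,\partial_t\bar v\,dx=\Re(H_qv+F,w)_{L^2}.
\end{equation}
Although $v'$ may jump at the origin, $mv'$ does not, because $m(0)=0$. Hence $w\in H^1$, with
$$w(0)=2|v(0)|^2v(0),\qquad w'=2mv''+3nv'+n'v.$$
We may thus apply \eqref{form}, and we get
\begin{align}
\Re(H_qv,w)_{L^2}&=\int\Big(\frac12m\,(|v'|^2)'+\frac32n|v'|^2+\frac14n'\rho'\Big)dx+2q|v(0)|^4\nonumber\\
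&=\int\Big(n|v'|^2+\frac14n'\rho'\Big)dx+2q|v(0)|^4\nonumber\\
&=\int_0^\infty\Big(n(x)\big(|v'(x)|^2+|v'(-x)|^2\big)+\frac14|n'(x)|^2\Big)dx+2q|v(0)|^4.\label{third}
\end{align}
In the second line we integrated by parts on each half-line, with no boundary term since $m(0)=0$. In the third line we used that $n$ is even and that $n'(x)=\rho'(x)-\rho'(-x)$ is odd.

\smallskip
\noindent{\em Third step: the sign.}
By the Cauchy-Schwarz inequality in $\R^2$,
$$\big(j(x)-j(-x)\big)^2\le\big(|v(x)||v'(x)|+|v(-x)||v'(-x)|\big)^2\le n(x)\big(|v'(x)|^2+|v'(-x)|^2\big).$$
So the negative term in \eqref{first} is absorbed by the first term in \eqref{third}. The terms containing $F$ in \eqref{first} and \eqref{second} add up to $R(v,F)$, and $2q|v(0)|^4\ge0$.
\end{proof}

\subsection{The case $F=u|u|^\alpha$}

\begin{proof}[Proof of Proposition \ref{morawetz}]
We begin with two remarks valid for any $v\in H^1$. First, $\Im(\bar v\,v|v|^\alpha)=0$, and so
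\begin{equation}\label{sign}
R(v,v|v|^\alpha)=\int\Big(\frac2{\alpha+2}\,m\,(|v|^{\alpha+2})'+n|v|^{\alpha+2}\Big)dx
=\frac\alpha{\alpha+2}\int n|v|^{\alpha+2}dx\ge0.
\end{equation}
Second, $|v(x)|^3\le n(|x|)^{3/2}\le\frac32\int_0^\infty n^{1/2}|n'|\,dy$ and $\int_0^\infty n\,dy=\|v\|_{L^2}^2$. Hence
\begin{equation}\label{sobolev}
\|v\|_{L^\infty}^6\le\frac94\|v\|_{L^2}^2\int_0^\infty|n'|^2dx.
\end{equation}

Now let $J_\ep=(1+\ep H_q)^{-1}$ for $\ep>0$. By the spectral theorem, these operators are contractions on $L^2$, are uniformly bounded on $H^1$, and converge strongly to the identity on $H^1$ as $\ep\to0$. Set
$$v_\ep=J_\ep u,\qquad F_\ep=J_\ep(u|u|^\alpha).$$
Applying $J_\ep$ to \eqref{duhamel} yields $i\partial_tv_\ep=H_qv_\ep+F_\ep$. The right-hand side lies in $\mathcal C(\R;H^1)$, because $H_qv_\ep=\ep^{-1}(u-v_\ep)$ and $u|u|^\alpha\in\mathcal C(\R;H^1)$. Thus Lemma \ref{virial} applies. Together with \eqref{sobolev} and $\|v_\ep\|_{L^2}\le\mu$, it gives for every $T>0$
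$$\int_{-T}^T\|v_\ep\|_{L^\infty}^6\,dt\le9\mu^2\Big(M(v_\ep(T))-M(v_\ep(-T))-\int_{-T}^TR(v_\ep,F_\ep)\,dt\Big).$$
As $\ep\to0$, we have $v_\ep(t)\to u(t)$ and $F_\ep(t)\to(u|u|^\alpha)(t)$ in $H^1$ for each $t$, with bounds uniform in $t$ and $\ep$. By dominated convergence the inequality holds with $(u,u|u|^\alpha)$ in place of $(v_\ep,F_\ep)$. We can then drop $R$ by \eqref{sign}, while $|M(u(\pm T))|\le2\mu^3\sqrt E$ by \eqref{bounds}. Letting $T\to\infty$ we obtain \eqref{L6}.
\end{proof}

\section{Preliminary results}

The two facts in this section are well known. We include their proofs for completeness.

\subsection{Strichartz estimate}

We take for granted the free estimate (see \cite[Theorem 2.3.3]{Ca})
\begin{equation}\label{free}
\|e^{-itH_0}f\|_{L^4L^\infty}\le C\|f\|_{L^2},\qquad H_0=-\tfrac12\partial_x^2.
\end{equation}
It transfers to $H_q$ through the explicit propagator of Gaveau-Schulman \cite{GS} (see also Holmer-Marzuola-Zworski \cite{HMZ}).

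\begin{lem}\label{strichartz}
There is an absolute constant $C_0$ such that $\|e^{-itH_q}f\|_{L^4L^\infty}\le C_0\|f\|_{L^2}$ for all $f\in L^2$.
\end{lem}

\begin{proof}
By density we may take $f\in\mathcal C_0^\infty(\R\setminus\{0\})$. Put $g(x)=(f(x)+f(-x))1_{x<0}$ and
$$G(t)=e^{-itH_0}g,\qquad h(t,x)=q\int_0^\infty e^{-qs}G(t,x+s)\,ds,\qquad z(t,x)=(e^{-itH_0}f)(x)-h(t,|x|).$$
Then $h$ is a free solution with data in every $H^k$, and $h'=q(h-G)$. Since $h(0,x)=0$ for $x\ge0$, we have $z(0)=f$. Moreover $G(t,0)=(e^{-itH_0}f)(0)$, because $f$ and $g$ have the same even part. Hence
$$z'(t,0^+)-z'(t,0^-)=-2h'(t,0)=2q\,z(t,0).$$
Thus $z(t)\in\mathcal D(H_q)$ and $i\partial_tz=H_qz$, that is, $z(t)=e^{-itH_q}f$. Finally
$$\|z(t)\|_{L^\infty}\le\|e^{-itH_0}f\|_{L^\infty}+\|e^{-itH_0}g\|_{L^\infty},\qquad\|g\|_{L^2}\le\sqrt2\,\|f\|_{L^2},$$
and \eqref{free} concludes the proof.
\end{proof}

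\subsection{A scattering criterion}

\begin{prop}\label{criterion}
If the solution $u$ to \eqref{NLS} belongs to $L^\alpha L^\infty$, then it scatters in $H^1$ as $t\to\pm\infty$.
\end{prop}

\begin{proof}
Since $\|u|u|^\alpha\|_{H^1}\le(\alpha+1)\|u\|_{L^\infty}^\alpha\|u\|_{H^1}$ and $u$ is bounded in $H^1$, we have $u|u|^\alpha\in L^1(\R;H^1)$. The integrals in
$$\varphi_\pm=\varphi-i\int_0^{\pm\infty}e^{isH_q}\big(u|u|^\alpha\big)(s)\,ds$$
therefore converge in $H^1$, and \eqref{duhamel} gives
$$\|u(t)-e^{-itH_q}\varphi_\pm\|_{H^1}\le C\Big|\int_t^{\pm\infty}\big\|(u|u|^\alpha)(s)\big\|_{H^1}\,ds\Big|\longrightarrow0\qquad\text{as }t\to\pm\infty.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $\varphi\neq0$. The function $a(t)=\|u(t)\|_{L^\infty}$ is continuous, and it is bounded since $a^2\le\|u\|_{L^2}\|u'\|_{L^2}\le2\mu\sqrt E$. By Proposition \ref{morawetz} it belongs to $L^6(\R)$. By Proposition \ref{criterion} it suffices to show that $a\in L^\alpha(\R)$.

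\smallskip
\noindent{\em First case: $\alpha\ge6$.} Here $a\in L^6\cap L^\infty\subset L^\alpha$.

\smallskip
\noindent{\em Second case: $4<\alpha<6$.} Let $I=[t_0,t_1]$ be any interval with $\int_Ia^\alpha dt=1$. By \eqref{duhamel}, Lemma \ref{strichartz} and Minkowski's inequality,
$$\|a\|_{L^4(I)}\le C_0\Big(\|u(t_0)\|_{L^2}+\int_I\big\|u|u|^\alpha\big\|_{L^2}\,dt\Big)\le C_0\mu\Big(1+\int_Ia^\alpha dt\Big)=2C_0\mu.$$
H\"older's inequality then gives
$$1=\int_Ia^\alpha dt\le\Big(\int_Ia^4dt\Big)^{\frac{6-\alpha}2}\Big(\int_Ia^6dt\Big)^{\frac{\alpha-4}2}\le(2C_0\mu)^{2(6-\alpha)}\Big(\int_Ia^6dt\Big)^{\frac{\alpha-4}2}.$$
Since $\alpha>4$, this means that
$$\int_Ia^6dt\ge\eta,\qquad\text{where }\eta=(2C_0\mu)^{-\frac{4(6-\alpha)}{\alpha-4}}>0\text{ does not depend on }I.$$
If $\int a^\alpha dt>k$ for an integer $k\ge1$, then there are $k$ such intervals with disjoint interiors, and so $k\eta\le\int a^6dt$. Consequently
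$$\int a^\alpha dt\le1+\eta^{-1}\int a^6dt<\infty,$$
and the theorem is proved.\hfill$\Box$

\begin{remark}
The argument is valid for all $q\ge0$, and it is quantitative. Inserting \eqref{L6} in the two cases above, we find
$$\int\|u(t)\|_{L^\infty}^\alpha\,dt\le C_\alpha\Big(1+\mu^{\frac{\alpha+4}{\alpha-4}}\sqrt E\Big)^{\max\{1,\frac{\alpha-4}2\}},$$
where $C_\alpha$ depends only on $\alpha$.
\end{remark}

\end{document}
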